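# On the anomalous finite size correction to the random matching problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean length of the minimal perfect matching of $n$ points with independent random distances is expected to contain a term of order $n^{-3/2}$, beyond the known $1/n$ correction. Its amplitude has so far only been fitted, and here we compute it. We first prove a formula, exact at any $n$, which expresses the mean length through the odd cycles attached to unmatched points. We then evaluate it by the cavity method, summing nested cycles of size $\sqrt n$ to all orders. The amplitude is an explicit series of value $-1.165$. Published simulations with exponential distances give $-1.13\pm0.03$.

## 1 Introduction

Random matching is one of the few disordered optimization problems for which statistical physics predicts how the thermodynamical limit is approached. Take $n=2N$ points and independent distances $l_{ij}$, either uniform on $[0,1]$ (*flat case*) or of density $e^{-l}$ (*exponential case*). One asks for the mean length $\overline L_{min}$ of the shortest perfect matching, in one of two settings:

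- (a) the simple problem, where any two points may be paired;
- (b) the bipartite problem, where each pair joins two given halves of the points.

The bipartite problem is well understood. In the exponential case its mean is known at every size [5], and its fluctuations have recently been determined too [13].

For the simple problem, which is our subject, the limit is $\pi^2/12$ [1,4]. Wästlund proved that the excess in the exponential case lies between $0$ and $(\ln n)/n$ [6]. Mézard and Parisi computed the $1/n$ correction with replicas [2], and Parisi and Ratiéville turned it into a series [3]. Its coefficient is $A$ in the exponential case and $A-\zeta(3)$ in the flat case [3,9], where

$$A=\sum_{p\ \rm odd}\frac1p\int_0^\infty dt\ {\rm Tr}\,H_t^p,\qquad H_tf(x)=\int dy\,\Theta(x+y-2t)F(y)f(y),\qquad F(y)=\frac1{1+e^y}. \tag{1}$$

Here $\Theta$ is the Heaviside function. In the notation of [3], $A=2\sum_{p\ \rm odd}I_p/p$.

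The terms of (1) decay as $1/p^2$. Lucibello, Parisi and Sicuro argued that the series is cut off at $p\sim\sqrt n$, so that the next correction is of order $n^{-3/2}$ [8]. Simulations confirm this [8,9]. The argument does not give the amplitude, because at that length diagrams with any number of loops are equally large.

The purpose of this article is to compute the amplitude. We find

$$\overline L^{\,exp}_{min}=\frac{\pi^2}{12}+\frac An+\frac B{n^{3/2}}+o(n^{-3/2}),\qquad \overline L^{\,flat}_{min}=\frac{\pi^2}{12}+\frac{A-\zeta(3)}n+\frac B{n^{3/2}}+o(n^{-3/2}), \tag{2}$$

with

$$\boxed{B=-\frac{\sqrt{3\pi}}4\sum_{k\ge1}\frac{D_k}{(2k-1)\,(2k)!!}\simeq-1.165.} \tag{3}$$

The integer $D_k=1,5,31,239,2233,\dots$ counts the pairings of $2k+2$ ordered objects in which some proper initial segment is paired within itself.

There are two steps, of different status:

- (i) An exact formula for $\overline L^{\,exp}_{min}$ at any $n$. This is a theorem, proved in appendix A.
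- (ii) Its evaluation at large $n$. This uses the replica symmetric cavity method and the power counting of loop corrections. It is a derivation at the level of rigor of [2,3], not a mathematical proof.

Section 2 states the exact formula. Section 3 derives (2) and (3) in the exponential case and tests them. Section 4 treats the flat case.

## 2 Exact formula

Give each pair of points a Poisson process of links of unit intensity, the shortest of which is an exponential distance. Give each point a Poisson process of loops of intensity $1/2$. No matching may use a loop; they only serve for counting.

Let $L_{k,n}$ be the minimal length of $k$ disjoint links. We call the $m=n-2k$ unmatched points *roots*. If each root is charged a price $\theta$, this matching is optimal for $\theta_k\le\theta\le\theta_{k+1}$, where $2\theta_k=L_{k,n}-L_{k-1,n}$ and $\theta_0=0$. At $\theta_{k+1}$ an alternating path between two roots becomes profitable and both get matched. We call this an *augmentation*. Matched points remain matched [6].

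A *port* is an end of a link or loop that lies on a root. For two ports $\alpha,\beta$, consider the matchings that keep all matched points covered and use these two ports and no other, as though they lay on different points. Let $\delta(\alpha,\beta)$ be the least increase in length among them. The two ports are *joined* if $\delta(\alpha,\beta)<2\theta$.

Joined ports must lie on the same root. They close an odd cycle, which would be profitable if that root could be used twice. The connected components of the relation "joined" are called *classes*, and a class is *non trivial* if it has several ports.

Let $\Lambda(m,n)$ be the mean number of non trivial classes on a given root at $\theta=\theta_k$. The value for $m=0$ is defined in appendix A.1, where we prove

$$n\left(\overline L_{k,n}-\overline L_{k-1,n-1}\right)=\sum_{j=m+1}^n\frac1j+\Lambda(m,n). \tag{4}$$

The method, which adds a weakly connected point, is Wästlund's. He obtained upper and lower bounds on the left hand side [6]. What is new in (4) is the exact remainder. Iterating it gives (appendix A.3)

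$$\overline L^{\,exp}_{min}=\sum_{j=1}^n\frac{(-1)^{j-1}}{j^2}+\sum_{m=0}^{N-1}\frac{\Lambda(m,n-m)}{n-m}. \tag{5}$$

The first sum is Wästlund's mean length for the fractional problem with loops [7,9], and equals $\pi^2/12+O(n^{-2})$. Both corrections in (2) therefore come from $\Lambda$. We shall need only the leading behavior of $\Lambda$ in each range of $m$.

The proof also gives a relation which will serve as a test. Let $\chi$ be the mean number of ends of the next augmenting path that belong to a non trivial class. Then

$$\Lambda(m-2,n)-\Lambda(m,n)=\frac{1/m-\chi}{m-1}. \tag{6}$$

## 3 Exponential case

### 3.1 Weight of a blossom

From now on lengths are multiplied by $n$, so that links have intensity $dl/n$.

We use Edmonds' description of optimal matchings, in its canonical form [10,11]. A *blossom* is a single point or an odd cycle of smaller blossoms. Each of its points has a price $x_v$, and each cycle has a depth $t>0$, inner cycles being deeper. Two points whose smallest common cycle has depth $t$ satisfy

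$$l_{uv}\ge x_u+x_v-2t,$$

with equality on the links of that cycle. These variables are unique once one price is given. From outside, a blossom acts as a set of unmatched points of prices $x_v$, any one of which may be matched.

A root has price $\theta_k$. It carries a non trivial class when the largest blossom containing it is more than a point. This turns out to have probability $O(\ln n/n)$. Two classes on one root can thus be neglected, and $\Lambda$ is the probability of this event.

We take prices and depths as variables instead of the lengths of the links of the cycles. The Jacobian of an odd cycle is 2, so a blossom has the weight

$$\prod_{v\ne\rm root}dx_v\ \prod_{\rm cycles}2\,dt\ \prod_{\rm links}\frac{\Theta(x_u+x_v-2t)}n. \tag{7}$$

It remains to impose a condition on the other $s$ points, which are matched among themselves. We call *bath* the set of roots and blossom points, and $\nu$ the measure of their prices. There must be no profitable alternating path whose ends are bath points or matched points released at price $\theta$. Let $Q_s(\nu)$ be the probability of this condition.

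We include in $Q$ the direct links within the bath. For a blossom of $p$ points this ignores the term $-2t$ above. The relative error is $O(p^2t/n)$, which is negligible because the relevant depths are $t\lesssim1/p$.

The factor $Q$ is where the cavity approximation enters. Choosing $p$ matched points and moving them to the bath, with prices $x_v<\theta$, multiplies $Q$ by $n^p\prod_ve^{-\xi(x_v)}$. For a bath of $m=qn$ roots, the saddle point is the known one [12] (appendix B.1):

$$e^{-\xi(x)}=(1+q)\,F\big((1+q)x\big),\qquad \theta=\frac{\ln(1/q)}{1+q}. \tag{8}$$

### 3.2 Short blossoms

The lowest order keeps only blossoms made of a single cycle. The two orientations of the cycle cancel the Jacobian. Rescale $x$ and $t$ by $1+q$ and set $z=\ln(1/q)$. Then (7) and (8) give $\Lambda\simeq g(q)/n$, with

$$g(q)=\frac1{1+q}\sum_{p\ \rm odd}\int_0^\infty dt\int_{x_i<z}\ \prod_{i=2}^pF(x_i)\,dx_i\ \prod_{i=1}^p\Theta(x_i+x_{i+1}-2t),\qquad x_1=x_{p+1}=z. \tag{9}$$

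Let $T(z)$ be the series (1) with all variables restricted to $x<z$. Then $T(0)=0$ and $T(\infty)=A$. Since $F(z)=q/(1+q)$, we also have $T'(z)=q\,g(q)$.

In (5) one has $q=m/(n-m)$, so $dq=n\,dm/(n-m)^2$. The contribution of (9) is therefore

$$\sum_m\frac{g(q)}{(n-m)^2}=\frac1n\int_0^1g(q)\,dq+O\!\left(\frac{\ln n}{n^2}\right)=\frac An+O\!\left(\frac{\ln n}{n^2}\right). \tag{10}$$

This recovers the series of [3] without replicas.

We now locate the region where (9) fails. Put $\sigma=1-F$, so that $\sigma'=F\sigma$. The operator $H_0$ has the largest eigenvalue 1, with eigenfunction $\sigma$, and

$$\int F\sigma^2=\frac12,\qquad\int F\sigma^3=\frac13,\qquad\int F^2\sigma^2=\frac16 .$$

First order perturbation theory in the cutoff $z$ and the depth $t$ gives

$$\lambda=1-4t\int F^2\sigma^2-2\int_z^\infty F\sigma^2+\dots=1-\frac23t-2q+\dots \tag{11}$$

A long chain of $p$ links between points of prices $x$ and $y$ thus has the weight

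$$\frac2n\,\sigma(x)\,\sigma(y)\,\lambda^p. \tag{12}$$

The prices along it are distributed with density $\rho=2F\sigma^2$. In particular, a long cycle contributes $3e^{-2qp}/(np)$ to $\Lambda$.

Up to logarithms, this contribution has the following relative corrections.

- The $p$ points of the cycle shift $\xi$ by $O(p/n)$, a response with no zero mode (appendix B.1). The total effect is $O(p^2/n)$.
- The one loop correction to $\xi$ is a sum over closed chains, of order $n^{-1}\sum_j\lambda^j\sim1/m$. The total effect is $O(p/m)$.
- Replacing a point of the cycle by a blossom gives $O(p^2/n)$. Conditioning on the last augmentation gives $O(p/m)$. Both are computed below.
- The threshold $\theta_k$ deviates from (8) with mean and variance $O(1/m)$. The blossoms of the other roots add $O(1)$ points to the bath on average. These effects are smaller.

Since $p\lesssim n/m$, the error on $\Lambda$ is $O(1/m^2)$. The values $m\gg\sqrt n$ therefore change (10) by $o(n^{-3/2})$. For $m\sim p\sim\sqrt n$ the first three items are of order one, and they must be summed to all orders.

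### 3.3 Long blossoms

By (12), a set of points couples to a long chain only through its *mass* $\sum_v\sigma(x_v)$. A long blossom of $p$ points has mass $p\int\rho\sigma=2p/3$.

The initial bath has mass $2m$. The roots contribute $m$, and the option of ending a chain by releasing a matched point contributes $nF(\theta)\simeq m$. We introduce the scaling variables

$$M=\sqrt{\frac{2n}3},\qquad w=\frac{2p}{3M},\qquad\mu=\frac{2m}M,\qquad\tau=Mt. \tag{13}$$

Then $\lambda^p=e^{-(\mu+\tau)w}$. The chain (12), summed over $p$, has weight $2\,dw/M$ times the masses at its ends. This is halved when the parity of $p$ is fixed.

**The bath.** Moving $p$ points of density $\rho$ to the bath shifts $\xi(x)$ by $p\,\sigma(x)/n$ (appendix B.1). Accumulated over the $p$ points, this yields the factor $e^{-p^2/3n}=e^{-w^2/2}$.

Loop corrections to $\xi$ are of order $n^{-1/2}$. They see the added points only through their number, since fluctuations of the empirical density contribute $O(n^{-1/4})$ to $\ln Q$. Adding a mass $w$ to a bath of mass $u$, both in units of $M$, therefore costs

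$$e^{-uw-w^2/2}\ \frac{R(u+w)}{R(u)}. \tag{14}$$

The function $R$ collects all loop corrections. We shall determine it from a sum rule.

**Nested cycles.** Leave aside the factor (14), and define two functions:

- $C(w)$ is the weight of a chain of mass $w$ whose elements may be blossoms, relative to a chain of single points;
- $\big(\sigma(x)/M\big)^2\,b(w)\,dw$ is the weight of the blossoms of mass $w$ containing a given point of price $x$.

To insert a blossom in a chain, we choose its entry point, the blossom around that point, and its exit point, and we start a new segment. This gives

$$n\int dx\,F\sigma\cdot\frac{\sigma^2}{M^2}\,b(w)\,dw\cdot Mw\cdot\frac{2\,dw'}M=w\,b(w)\,dw\,dw'.$$

Write $y(w)=w\,b(w)$, and let $*$ denote convolution on $[0,w]$. Summing over insertions,

$$C=1+1*y*C. \tag{15}$$

Next consider the outermost cycle of a blossom, at depth $\tau$. The given point is either an element of this cycle or lies in a smaller blossom of mass $w_1$. The rest of the cycle is a chain with both ends on that element, which gives the factor $(\sigma/M)^2$ in the first case and $w_1^2$ in the second. The depth contributes $\int d\tau\,e^{-\tau w}=1/w$. Hence

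$$y=C+(wy)*C. \tag{16}$$

Equations (15) and (16) determine $C$ and $y$ order by order in $w$. Their solution is (appendix B.2)

$$C(w)=e^{w^2/2},\qquad y(w)=h(w)\,e^{w^2/2},\qquad\int_0^wh(v)\,e^{-v(w-v)}\,dv=w. \tag{17}$$

The Gaussian factor in $C$ exactly cancels the one in (14), although the two were computed independently.

**The sum rule.** A test point of price $x$ stays unmatched with probability $e^{-\xi(x)}$. As $x$ grows, it gets matched when a chain from it to the bath becomes profitable. The total weight of such chains is thus $\xi'(x)\simeq\sigma(x)$. With (14) and (17), this reads

$$u\int_0^\infty dv\,e^{-uv}R(u+v)=R(u). \tag{18}$$

By the power counting of section 3.2, at large $u$ the function $R$ is a power $u^a$ times a series in $1/u^2$. The two sides of (18) then differ by $a\,u^{a-2}$ at leading order, so $a=0$ and $R$ has a finite limit.

Equation (18) also makes $R(u)$ an average of its values at larger arguments. Iterating pushes the argument to infinity, so $R$ is constant. In particular, the total weight of the chains between two given roots is proportional to $1/u$.

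**The last augmentation.** The quantity $\Lambda$ is measured exactly at $\theta_k$, when a chain between two other roots has just become profitable. Its weight is proportional to $1/(\mu+w)$ in the presence of the blossom, and to $1/\mu$ in the normalization. Therefore

$$\Lambda\simeq\frac1{M^2}\int\frac{dw}w\,h(w)\,e^{-\mu w}\,\frac\mu{\mu+w}. \tag{19}$$

The divergence at small $w$ is that of the single cycles, for which the integrand is $e^{-\mu w}/w$. It disappears when we subtract (9). Moreover the Laplace transform of (17) is

$$\int_0^\infty dw\,\frac{h(w)\,e^{-\mu w}}{\mu+w}=\frac1{\mu^2}=\int_0^\infty dw\,w\,e^{-\mu w}. \tag{20}$$

Writing $\mu/(\mu+w)=1-w/(\mu+w)$ in (19), we obtain

$$\Lambda-\frac{g(q)}n\simeq\frac{\psi(\mu)}{M^2},\qquad\psi(\mu)=-\int_0^\infty\frac{dw}w\,e^{-\mu w}\left[1+w^2-h(w)\right]. \tag{21}$$

The bracket behaves as $w^2/2$ at the origin and tends to 2 at infinity (appendix B.3). At large $\mu$ the correction (21) is thus $-1/(8m^2)$, as the power counting requires.

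At small $\mu$ one has $\psi\simeq2\ln\mu$, which is integrable. In that range the last augmenting path has about $n/m$ points and itself acts as a large bath. The values $m\ll\sqrt n$ thus contribute $o(n^{-3/2})$.

Inserting (21) in (5), with $dm=M\,d\mu/2$, gives

$$\frac B{n^{3/2}}=\frac1{2nM}\int_0^\infty\psi(\mu)\,d\mu,\qquad\text{that is}\qquad B=-\frac{\sqrt6}4\int_0^\infty\frac{1+w^2-h(w)}{w^2}\,dw. \tag{22}$$

Appendix B.3 shows that this is the series (3). If the matching is stopped with $m=\mu M/2$ unmatched points, the same computation applies with the integral of $\psi$ starting from $\mu$.

### 3.4 Tests

The first test is the exact relation (6), which we have not used in this section. For $m\sim\sqrt n$ its left hand side is of order $1/(nm)$, much smaller than $1/m^2$. It therefore requires $\chi\simeq1/m$.

We can compute $\chi$ directly. An augmenting path ends on a blossom with a weight proportional to its mass $Mw$. Counting both ends,

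$$\chi\simeq\frac2{M^2}\int\frac{dw}w\,Mw\,h(w)\,e^{-\mu w}\frac\mu{\mu+w}=\frac2{M\mu}=\frac1m ,$$

by (20). This holds for every $\mu$. Since a Laplace transform determines its function, (6) checks the whole of $h$, together with the constancy of $R$ and the factor $\mu/(\mu+w)$.

The second test is against published simulations. Reference [9] fits exponential data to $\pi^2/12+a/n+\hat c/n^{3/2}+b/n^2$, with the three parameters free. Its table 1 gives

$$a=1.131(3),\qquad\hat c=-1.13(3),\qquad b=-0.03(8).$$

The prediction $B=-1.165$, which has no adjustable parameter, is within 1.2 standard errors of $\hat c$.

The expansion is also accurate at very small sizes. With $A\simeq1.13$:

| $n$ | exact | up to $1/n$ | up to $n^{-3/2}$ |
|---|---|---|---|
| 2 | $1$ | 1.39 | 0.98 |
| 4 | $26/27\simeq0.963$ | 1.10 | 0.96 |

## 4 Flat case

We return to unscaled lengths. If $l$ is exponential, then $1-e^{-l}=l-l^2/2+\dots$ is flat. The links in use have lengths of order $1/n$, so this is a perturbation of relative size $1/n$. To first order it changes the optimum by $-\frac12\sum l^2$, the sum running over the optimal matching.

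In the limit, the rescaled length $nl$ of an occupied link has density $\sum_{j\ge1}(jx-1)e^{-jx}$ [1,4], whose second moment is $4\zeta(3)$. There are $n/2$ links, so the change is $-\zeta(3)/n$, as in [3,9].

The loop corrections to this moment have relative order $1/n$, as do those to the mean, and so does second order perturbation theory. The amplitude $B$ is therefore unchanged, which is the second formula in (2). In the normalization of [3] the new term is $-0.412\,N^{-3/2}$.

The flat fit of [9] gives $\hat c=-1.54(4)$, which does not agree with (3). However, it also gives $a=-0.049(4)$, whereas the exponential fit and the shift $\zeta(3)$ imply $a=-0.071(3)$. This suggests that higher orders bias the flat fit, and we do not regard it as a measurement of $B$.

## 5 Conclusion

The excess of the mean minimal length over its fractional counterpart is exactly a count of odd cycles attached to unmatched points. Single cycles give the series of Parisi and Ratiéville. Nested cycles of size $\sqrt n$ can be summed to all orders, and they give the amplitude (3) of the anomalous term.

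To turn (2) into a theorem one would have to prove the estimates on $Q$ used in section 3, uniformly down to small $m$. We have not done so. The scaling function (21) depends on the model only through the units (13), so we expect the same series to govern other distributions of distances.

## APPENDIX

## A Exact formula

### A.1 Proof of (4) and (6)

Fix a set $S$ of $2k$ points, with complement $U$ of size $m\ge2$. Call the point of $U$ on which a port lies its *color*, and let $\omega$ be the instance with colors erased.

By the coloring property of Poisson processes, the colors are independent, uniform, and independent of $\omega$. The intensity $1/2$ of the loops is what makes this true for links inside $U$. The numbers $\delta(\alpha,\beta)$ depend only on $\omega$. Almost surely the finite ones are distinct and do not accumulate.

Two matchings differ by alternating paths and cycles. So $S$ is the matched set at price $\theta$ if and only if no single path improves on the best matching of $S$. There are two kinds of paths.

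- Those with at most one end in $U$ give a condition on $\omega$ alone. When it can be met, it has the form $\theta\ge\theta_*(\omega)$.
- Those with both ends in $U$ require every class to be of one color.

Hence $S$ is the matched set at step $k$ exactly when the classes at $\theta_*$ are each of one color, and then $\theta_k=\theta_*$. Given this event and $\omega$, the classes have independent uniform colors.

Now raise $\theta$. Junctions between distinct classes occur in an order fixed by $\omega$. Let $\chi_j\in\{0,1,2\}$ be the number of non trivial classes among the two involved in the $j$-th junction. Each junction connects equal colors with probability $1/m$. The first that does not, of rank $J$, is the augmentation. Thus

$$P(J>j)=m^{-j},\qquad P(J=j)=(m-1)\,m^{-j},\qquad\chi=\overline{\chi_J}.$$

Each earlier junction changes the number of non trivial classes by $1-\chi_j$. The mean total change is $\overline{\sum_jm^{-j}(1-\chi_j)}=(1-\chi)/(m-1)$. The mean number of non trivial classes present at the augmentation, and not involved in it, is therefore

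$$X=m\,\Lambda(m,n)+\frac{1-\chi}{m-1}-\chi .$$

Each of them avoids the two newly matched colors with probability $(m-2)/m$. By appendix A.2, the survivors are exactly the non trivial classes of the next step. So $\Lambda(m-2,n)=X/m$, which is (6). For $m=2$ we take this as the definition of $\Lambda(0,n)$.

Next add a point whose links have intensity $\epsilon\to0$. As long as it is unmatched, it is one more color, of weight $\epsilon$. To first order in $\epsilon$ only a class with a single port can have this color, with probability $\epsilon/m$. The new point is then matched at the $j$-th junction with probability $\epsilon\,m^{-j}(2-\chi_j)$. Summing over $j$ and using (6), it is matched at this step with probability $\epsilon$ times

$$\frac{2-\chi}{m-1}=\frac1m+\frac1{m-1}+\Lambda(m-2,n)-\Lambda(m,n).$$

We sum over the first $k$ steps, with $\Lambda(n,n)=0$. The new point belongs to the optimal $k$-matching with probability $\epsilon$ times the right hand side of (4), up to $o(\epsilon)$.

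On the other hand, a single link of length $l$ from the new point to $v$ is used exactly when $l$ is less than $L_{k,n}$ minus the minimal length of $k-1$ links avoiding $v$. The same probability is thus $\epsilon\,n(\overline L_{k,n}-\overline L_{k-1,n-1})+o(\epsilon)$. This proves (4).

### A.2 Effect of an augmentation on the other classes

Let $r,r'$ be the roots matched at price $\theta$, and let $\alpha,\beta$ be two ports on the remaining roots. Nothing changes for links or loops lying entirely on those roots. Otherwise, regard $\alpha$ and $\beta$ as extra points with one link each.

For an even subset $T$ of $\{\alpha,\beta,r,r'\}$, let $c(T)$ be the minimal length of a perfect matching of $S\cup T$, minus that of $S$. The minimum of the four numbers

$$c(\alpha\beta rr'),\qquad c(\alpha\beta)+c(rr'),\qquad c(\alpha r)+c(\beta r'),\qquad c(\alpha r')+c(\beta r)$$

is attained at least twice. This is the tropical Wick relation [14]. To see it, superpose the two matchings that realize the minimum and exchange their links along the alternating path starting at $\alpha$. The total length is unchanged, and the new pair of matchings competes for another of the four numbers.

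Here $c(rr')=2\theta$. The last two numbers are at least $4\theta$, because no path between distinct roots is strictly profitable. So if either of the first two is less than $4\theta$, they are equal.

The old value of $\delta(\alpha,\beta)$ is $c(\alpha\beta)$, and the new one is $c(\alpha\beta rr')-2\theta$. Hence $\alpha$ and $\beta$ are joined after the augmentation if and only if they were joined before.

### A.3 Derivation of (5)

Apply (4) to $\overline L_{N-m,\,n-m}$ for $m=0,\dots,N-1$, and set $i=n-m$. The harmonic terms add up to

$$\sum_{i=N+1}^n\ \sum_{j=n-i+1}^i\frac1{ij}=\frac12\sum_{\substack{i,j\le n\\ i+j>n}}\frac1{ij}+\frac12\sum_{i=N+1}^n\frac1{i^2}.$$

The double sum on the right increases by $1/n^2$ when $n-1$ is replaced by $n$, so it equals $\sum_{j\le n}j^{-2}$. The total is $\sum_{j\le n}j^{-2}-\frac12\sum_{j\le N}j^{-2}$, which is the alternating sum in (5).

## B Large $n$ computations

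### B.1 Saddle point in the presence of a bath

Let $nP(y)\,dy$ be the number of matched points whose removal lowers the optimal cost by an amount in $[y,y+dy]$. A new bath point of price $x$ must have no link shorter than $x+y$ to such a point, nor to a bath point of price $y$. At fixed $s$ this costs $e^{-\xi(x)}$, with

$$\xi(x)=\int(x+y)_+\left[P(y)\,dy+\frac{\nu(dy)}n\right]. \tag{23}$$

A point has the field $y$ under two conditions. Its partner, at distance $l$, must have the field $l-y$ in its absence, and none of its other links may do better. In the cavity approximation the two points are independent additions to the conditioned system of $s-2$ points. Integrating over $l>0$,

$$P(y)=Z\,e^{-\xi(y)-\xi(-y)}\quad(|y|<\theta),\qquad Z=\frac{s^2}{n^2}\,\frac{Q_{s-2}}{Q_s},\qquad\int P=\frac sn. \tag{24}$$

Moving two points to the bath gives the factor $n^2Ze^{-\xi(x)-\xi(x')}$. For $qn$ roots and $s=(1-q)n$, equations (23) and (24) are solved by (8) with $Z=1$.

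Now let $q\to0$, and move $\epsilon n$ points of density $\rho$ to the bath. Put $\xi=-\ln F+\epsilon\eta$ and $Z=1+\epsilon\zeta$. Differentiating (23) twice gives

$$\eta''(x)+F\sigma\,[\eta(x)+\eta(-x)-\zeta]=\rho(-x),\qquad\eta(-\infty)=\eta'(\pm\infty)=0. \tag{25}$$

The homogeneous problem has only the zero solution. The odd part of $\eta$ is linear, hence zero. The even function $2\eta-\zeta$ must then be a multiple of $x\tanh(x/2)-2$, and the boundary conditions force both it and $\eta$ to vanish. The response is therefore regular for any added density.

For $\rho=2F\sigma^2$ the solution is $\eta=\sigma$ and $\zeta=0$, because

$$\sigma''+F\sigma=2F^2\sigma=\rho(-x).$$

### B.2 Solution of (15) and (16)

Take $C=e^{w^2/2}$, so that $C'=wC$, and define $y$ by

$$y*C=wC. \tag{26}$$

Integrating (26) gives (15). Multiplying it by $w$, and differentiating it, give respectively

$$(wy)*C+y*C'=w^2C,\qquad y+y*C'=(1+w^2)\,C.$$

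The difference of these two equations is (16). Finally, dividing (26) by $C(w)$ gives the equation for $h$ in (17).

### B.3 Computation of the amplitude

Write $y=\sum_kY_k\,w^{2k}/(2k)!$. With $(-1)!!=1$, equation (26) becomes

$$\sum_{j=0}^kY_j\,(2k-2j-1)!!=(2k+1)!!,\qquad Y_k=1,2,10,74,706,\dots$$

This is the decomposition of a pairing of $2k+2$ ordered objects according to its shortest self-paired initial segment. Hence $D_k=(2k+1)!!-Y_k$, and

$$1+w^2-h(w)=e^{-w^2/2}\sum_{k\ge1}D_k\,\frac{w^{2k}}{(2k)!}. \tag{27}$$

All terms are positive, so we may integrate term by term in (22). Since $\int_0^\infty e^{-w^2/2}w^{2k-2}\,dw=\sqrt{\pi/2}\,(2k-3)!!$, the result is (3).

To evaluate it, put $d_k=D_k/(2k-1)!!$. Keeping the two outer terms at each end of the recursion gives $d_k=2+3/(2k-1)+O(k^{-2})$. In particular (27) tends to 2 at large $w$.

With $\gamma_k=\Gamma(k-\frac12)/k!$, whose sum over $k\ge1$ is $2\sqrt\pi$, the series becomes

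$$B=-\frac{\sqrt3}8\left[4\sqrt\pi+\sum_{k\ge1}(d_k-2)\,\gamma_k\right].$$

The first twelve $d_k$ are

$$1,\ 1.6667,\ 2.0667,\ 2.2762,\ 2.3630,\ 2.3785,\ 2.3579,\ 2.3223,\ 2.2836,\ 2.2475,\ 2.2161,\ 2.1898,$$

and they contribute $-1.739$ to the sum. The remainder is close to $0.03$: replacing $(2k-1)(d_k-2)$ by its limit 3, or by its value 4.4 at $k=12$, gives $0.024$ or $0.035$. Thus $B=-1.165$, with an uncertainty of about one unit in the last digit.
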